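\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumptions}[theorem]{Assumptions}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

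\title{A Short Proof of the Center Manifold Theorem\\ for Rough Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kuehn and Neam\c tu on local random center manifolds for semilinear parabolic equations driven by a $\gamma$-H\"older rough path, $\gamma\in(1/3,1/2]$. The proof is a single contraction argument for controlled paths on the whole time axis. It uses a cut-off that commutes with all time shifts, so invariance in continuous time follows from uniqueness of the fixed point. No discrete-time system and no estimates for the solution map are needed. The hypothesis that the second derivative of the diffusion coefficient vanishes at the steady state can be dropped.
\end{abstract}

\section{Introduction}

Near a non-hyperbolic steady state, a center manifold reduces an evolution equation to its finitely many neutral modes. For deterministic equations this reduction is classical and underlies local bifurcation theory~\cite{Carr,Henry,VI}. In the presence of noise the manifold is random, and its invariance is expressed in the language of random dynamical systems~\cite{Arnold,Boxler}.\medskip

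For stochastic partial differential equations with linear multiplicative noise, one can remove the stochastic integral by a change of variables and then argue pathwise~\cite{CRD}. Rough path theory makes nonlinear noise accessible. Kuehn and Neam\c tu constructed center manifolds for rough ordinary differential equations in~\cite{KN21} and for rough partial differential equations (rough PDEs) in~\cite[Theorem~6.8]{KN23}. Ghani Varzaneh and Riedel later gave a second approach, through an abstract theorem for discrete-time cocycles~\cite{GVR1,GVR2}. The purpose of this note is to prove the theorem of~\cite{KN23} more directly; see Theorem~\ref{thm:main}.\medskip

There are two obstacles. The first is that a rough integral is estimated by H\"older norms of the integrand and of the noise. To make the nonlinearity small one must therefore truncate pieces of paths, at a radius that depends on the noise. The works above do this on the intervals of a fixed time grid. The grid creates the second obstacle. A center manifold depends on the cut-off, so a construction tied to a grid yields, by itself, invariance only at the grid times.\medskip

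We deal with both obstacles by one cut-off, a moving average of radial retractions in a space of entire paths. The ingredients have precedents. Describing a center manifold through entire solutions of small exponential growth is classical~\cite{VI}. Truncating a path norm at a random radius is taken from~\cite{GLS,KN21,KN23}. Averaging a cut-off over translations is the device used by Faye and Scheel~\cite{FS} for deterministic nonlocal equations in weighted $H^1$ spaces; see also Mielke~\cite{Mielke} for an earlier nonlocal cut-off. Our contribution is a form of this device for controlled rough paths whose Lipschitz constant does not depend on the noise, and the short proof that results.\medskip

Section~\ref{sec:heur} compares the strategies. Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:trunc} treats the nonlinearity and the cut-off, and Section~\ref{sec:rds} introduces the random framework. The manifold is constructed in Section~\ref{sec:cm}, and Section~\ref{sec:ex} contains examples. We quote two results, both of which are needed even to state the theorem: the construction of the rough integral and the well-posedness of the equation. No result of~\cite{KN21,KN23,GVR1,GVR2} is used.

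\section{Heuristic Overview}\label{sec:heur}

\subsection{The Known Constructions}

In~\cite{KN23} the equation is truncated on a unit interval, and the resulting path-dependent equation is shown to be well posed. The Lyapunov--Perron map is then discretized, and a second fixed point is found in a space of sequences of controlled paths. For the properties of the graph and the return to continuous time, that paper refers to~\cite{KN21}.

In~\cite{GVR1,GVR2} the cut-off is applied to the time-one map. One first shows that this map is differentiable, with a tempered bound on its nonlinear part. The multiplicative ergodic theorem provides a splitting, and a Lyapunov--Perron equation is solved for sequences. This method also covers random stationary points, which we do not consider. In our setting the ergodic theorem could be bypassed, but the analysis of the solution map and the time grid would remain.

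\subsection{Our Strategy}

We look directly for the solutions of
\[
\mathrm{d}Y=\big(AY+F(\chi(Y))\big)\dd t+G(\chi(Y))\dd\W,\qquad t\in\R,
\]
that grow at most like $\e^{\eta|t|}$. The cut-off $\chi$ is Lipschitz, takes small values, and leaves small paths unchanged. Banach's theorem gives exactly one such solution for each value of the center component at time zero, and the points $Y_0$ form the manifold. Since $\chi$ commutes with time shifts, a shifted solution is a solution for the shifted noise. This is the invariance.

\section{Preliminaries}\label{sec:prelim}

We fix $\alpha\in\R$ and $\gamma\in(1/3,1/2]$ and study
\begin{equation}\label{rpde}
\mathrm{d}Y_t=\big(AY_t+F(Y_t)\big)\dd t+G(Y_t)\dd\W_t,\qquad Y_t\in\cB_\alpha .
\end{equation}
Here $(\cB_a,|\cdot|_a)_{a\in\R}$ is a monotone family of interpolation spaces in the sense of~\cite[Definition~2.1]{GHN}. In particular, these are separable Banach spaces, and $\cB_{a'}$ embeds continuously and densely in $\cB_a$ for $a'\ge a$. The operator $A$ generates an analytic semigroup $S$, strongly continuous on each $\cB_a$, with
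\begin{equation}\label{sg}
|(S_t-\Id)x|_a\lesssim t^\kappa|x|_{a+\kappa},\qquad |S_tx|_{a+\kappa}\lesssim t^{-\kappa}|x|_a\qquad(0<t\le1,\ 0\le\kappa\le1).
\end{equation}

\noindent\textbf{Notation.} Constants hidden in $\lesssim$ never depend on the noise, on time, or on the parameter $\eps$ introduced below. We write $U_{u,v}=U_v-U_u$ for increments of a path, and $I_t=[t,t+1]$.\medskip

The driver $\W=(W,\WW)$ is a $d$-dimensional $\gamma$-H\"older rough path on $\R$. This means that Chen's relation $\WW_{s,t}=\WW_{s,u}+\WW_{u,t}+W_{s,u}\otimes W_{u,t}$ holds and that
\[
\rho(I):=1+\sup_{u<v\text{ in }I}\frac{|W_{u,v}|}{(v-u)^\gamma}+\sup_{u<v\text{ in }I}\frac{|\WW_{u,v}|}{(v-u)^{2\gamma}}<\infty
\]
for every compact interval $I$. Contractions over the $d$ components are left implicit.

\begin{definition}
The space $\cD_a(I)$ of controlled paths consists of the pairs $(U,U')\in C(I;\cB_a)\times C(I;\cB_{a-\gamma}^d)$ for which, with $R^U_{u,v}:=U_{u,v}-U'_uW_{u,v}$, the norm
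\[
\|U\|_{a,I}:=\sup_{u}|U_u|_a+\sup_u|U'_u|_{a-\gamma}+\sup_{u<v}\frac{|U'_{u,v}|_{a-2\gamma}}{(v-u)^\gamma}+\sup_{u<v}\frac{|R^U_{u,v}|_{a-2\gamma}}{(v-u)^{2\gamma}}
\]
is finite. We call $U'$ the Gubinelli derivative, denote the pair by $U$, and put $\|U\|_I:=\|U\|_{\alpha,I}$.
\end{definition}

For $h=v-u\le1$ we have $U_{u,v}=(\Id-S_h)U_{u,v}+S_hU'_uW_{u,v}+S_hR^U_{u,v}$. Hence~\eqref{sg} gives
\begin{equation}\label{incr}
|U_{u,v}|_{a-\gamma}+|R^U_{u,v}|_{a-\gamma}\lesssim\rho(I)\|U\|_{a,I}\,h^\gamma .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.5]{GHN}}]
Let $Z\in\cD_a(I)^d$ and $u<v$ in $I$. The limit along partitions $\mathcal P$ of $[u,v]$
\[
\int_u^vS_{v-r}Z_r\dd\W_r:=\lim_{|\mathcal P|\to0}\sum_{[p,q]\in\mathcal P}S_{v-p}\big(Z_pW_{p,q}+Z'_p\WW_{p,q}\big)
\]
exists in $\cB_{a-2\gamma}$. If $|I|\le1$ and $0\le\kappa<3\gamma$, then
\begin{equation}\label{sew}
\Big|\int_u^vS_{v-r}Z_r\dd\W_r-S_{v-u}\big(Z_uW_{u,v}+Z'_u\WW_{u,v}\big)\Big|_{a-2\gamma+\kappa}\lesssim\rho(I)^2\|Z\|_{a,I}(v-u)^{3\gamma-\kappa}.
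\end{equation}
\end{theorem}

The bound in~\cite{GHN} is linear in $\rho(I)$, but the norm used there also contains the $\gamma$-H\"older seminorm of $R^Z$ in $\cB_{a-\gamma}$. By~\eqref{incr} the space is the same, and the change of norm costs one factor $\rho(I)$. The following consequence is standard (compare~\cite{GHN,HN}). We prove it to record the dependence on the noise.

\begin{lemma}\label{lem:mild}
Let $0\le\delta<1$, $0\le\sigma<\gamma$, $x\in\cB_\alpha$, $f\in C(I_s;\cB_{\alpha-\delta})$ and $Z\in\cD_{\alpha-\sigma}(I_s)^d$. Put
\[
Q_{u,v}:=\int_u^vS_{v-r}f_r\dd r+\int_u^vS_{v-r}Z_r\dd\W_r,\qquad m:=\sup_{I_s}|f|_{\alpha-\delta}+\rho(I_s)^2\|Z\|_{\alpha-\sigma,I_s}.
\]
Then $X:=S_{\cdot-s}x+Q_{s,\cdot}$, with $X':=Z$, belongs to $\cD_\alpha(I_s)$, and $\|X\|_{I_s}\lesssim|x|_\alpha+m$.
\end{lemma}

\begin{proof}
Let $h=v-u$. From~\eqref{sg}, and~\eqref{sew} with $\kappa=2\gamma+\sigma$ and $\kappa=\sigma$ respectively, we get
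\begin{align*}
|Q_{u,v}|_\alpha&\lesssim m\,(h^{1-\delta}+h^{\gamma-\sigma}),\\
|Q_{u,v}-Z_uW_{u,v}|_{\alpha-2\gamma}&\lesssim m\,(h^{\min\{1,1-\delta+2\gamma\}}+h^{3\gamma-\sigma}+h^{2\gamma})\lesssim m\,h^{2\gamma}.
\end{align*}
The first line bounds $X$ in $\cB_\alpha$. It also gives continuity, because on a short interval starting at $u$ the path $X_v=S_{v-u}X_u+Q_{u,v}$ is uniformly close to a continuous one. The second line and~\eqref{sg} bound $R^X_{u,v}=(S_h-\Id)X_u+Q_{u,v}-Z_uW_{u,v}$. The bounds on $X'=Z$ follow from~\eqref{incr} and $\sigma<\gamma$.
\end{proof}

\noindent\textbf{Assumptions on the coefficients.} Fix $0\le\delta<1$ and $0\le\sigma<\gamma$.
\begin{itemize}
\item[(\textbf F)] The map $F:\cB_\alpha\to\cB_{\alpha-\delta}$ is Lipschitz and $F(0)=0$. Moreover $\D F(0)=0$, in the sense that the Lipschitz constant $\ell(b)$ of $F$ on $\{|x|_\alpha\le b\}$ tends to $0$ as $b\to0$.
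\item[(\textbf G)] For $i=0,1,2$, the map $G:\cB_{\alpha-i\gamma}\to\cB_{\alpha-i\gamma-\sigma}^d$ has bounded Fr\'echet derivatives of orders one to three, and $G(0)=0$, $\D G(0)=0$. The map $\D G(\cdot)G(\cdot):\cB_{\alpha-\gamma}\to\cB^{d\times d}_{\alpha-2\gamma-\sigma}$ has a bounded derivative.
\end{itemize}

\begin{remark}
The last condition in (\textbf G) serves only to make solutions global. In~\cite{KN23} it is assumed in addition that $\D^2G(0)=0$. The condition on $\ell$ holds whenever $F$ is $C^1$ near $0$ with $\D F(0)=0$. The proof of~\cite[Lemma~4.1]{KN23} uses the hypothesis $\D F(0)=0$ in the stronger form $\ell(b)\lesssim b$. Example~\ref{ex:F} shows that a vanishing derivative at the single point $0$ would not suffice.
\end{remark}

\section{The Truncated Equation}\label{sec:trunc}

For a controlled path $U$ we set $G(U)':=\D G(U)U'$ and
\[
N_{s,t}(U):=\int_s^tS_{t-r}F(U_r)\dd r+\int_s^tS_{t-r}G(U_r)\dd\W_r,\qquad s\le t.
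\]
The path $N_{s,\cdot}(U)$ is given the Gubinelli derivative $G(U)$. The next lemma shows that these objects are well defined. Note that $N(0)=0$ and, by splitting the Riemann sums,
\begin{equation}\label{chasles}
N_{s,t}=S_{t-u}N_{s,u}+N_{u,t}\qquad(s\le u\le t).
\end{equation}
A \emph{solution} of~\eqref{rpde} on an interval is a controlled path $Y$ with $Y'=G(Y)$ and $Y_t=S_{t-s}Y_s+N_{s,t}(Y)$ for all $s\le t$ in that interval.

\begin{lemma}\label{lem:N}
If $U,V\in\cD_\alpha(I_s)$ have norm at most $b$, then
\[
\|N_{s,\cdot}(U)-N_{s,\cdot}(V)\|_{I_s}\lesssim\big(\ell(b)+\rho(I_s)^4(b+b^2)\big)\|U-V\|_{I_s}.
\]
\end{lemma}

\begin{proof}
Write $H=U-V$ and $\rho=\rho(I_s)$. The paths $G(U)$ and $G(U)'$ are continuous in $\cB_{\alpha-\sigma}$ and $\cB_{\alpha-\sigma-\gamma}$. By Lemma~\ref{lem:mild} it is therefore enough to show
\begin{equation}\label{comp}
\|G(U)-G(V)\|_{\alpha-\sigma,I_s}\lesssim\rho^2(b+b^2)\|H\|_{I_s}.
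\end{equation}
At each time, the pair $G(U)-G(V)$ is the integral over $\tau\in[0,1]$ of the pair
\[
Z=\D G(X)H,\qquad Z'=\D^2G(X)(X',H)+\D G(X)H',\qquad\text{where }X=V+\tau H.
\]
So it suffices to prove the bound~\eqref{comp} for $Z$, knowing that $\|X\|_{I_s}\le b$.

Since $\D G(0)=0$, the operator $\D G(X_u)$ has norm $\lesssim b$ on each of the three levels in (\textbf G). This bounds the suprema of $Z$ and $Z'$. For the two H\"older seminorms we use only the level $i=2$. There, by~\eqref{incr}, the $\gamma$-H\"older seminorms of $X$, $\D G(X)$ and $\D^2G(X)$ are $\lesssim\rho b$, and that of $H$ is $\lesssim\rho\|H\|_{I_s}$. Varying one factor at a time gives the bound for $Z'_{u,v}$. Finally,
\begin{align*}
R^Z_{u,v}={}&\big[\D G(X_v)-\D G(X_u)-\D^2G(X_u)X_{u,v}\big]H_u+\D^2G(X_u)(R^X_{u,v},H_u)\\
&+\big[\D G(X_v)-\D G(X_u)\big]H_{u,v}+\D G(X_u)R^H_{u,v}.
\end{align*}
Up to constants, the four terms are bounded by $\|H\|_{I_s}(v-u)^{2\gamma}$ times $\rho^2b^2$, $b$, $\rho^2b$ and $b$.
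\end{proof}

We now define the cut-off. Fix $\eta>0$, to be specified in Section~\ref{sec:cm}. Let $\cX$ be the Banach space of pairs $(Y,Y')$ on $\R$ that belong to $\cD_\alpha(I_t)$ for every $t$ and for which the norms
\[
\tn{Y}_s:=\sup_{t\in\R}\e^{-\eta|t-s|}\|Y\|_{I_t},\qquad s\in\R,
\]
are finite. Such pairs are controlled on every compact interval. The norms are equivalent:
\begin{equation}\label{equiv}
\tn{Y}_s\le\e^{\eta|s-t|}\tn{Y}_t .
\end{equation}
For $\eps\in(0,1]$ define
\begin{equation}\label{cut}
\eps_s:=\frac{\eps}{\rho([s-1,s+2])^4},\qquad
\pi_sY:=\frac{\eps_s}{\max\{\eps_s,\tn{Y}_s\}}\,Y,\qquad
\chi(Y)_t:=\int_{t-1}^t(\pi_sY)_t\dd s,
\end{equation}
and $\chi(Y)'_t:=\int_{t-1}^t(\pi_sY)'_t\dd s$. The integrands are measurable, since $\rho([s-1,s+2])$ is lower semicontinuous in $s$ and $\tn{Y}_s$ is continuous. Thus $\chi$ multiplies the pair $(Y,Y')$ by a Lipschitz function of time with values in $[0,1]$.

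The map $\pi_s$ is the radial retraction onto the ball $\{\tn{Y}_s\le\eps_s\}$. As in every normed space, it is $2$-Lipschitz for the norm that defines the ball.

\begin{lemma}\label{lem:cut}
For $Y,\tilde Y\in\cX$ and $t\in\R$,
\[
\|\chi(Y)-\chi(\tilde Y)\|_{I_t}\lesssim\tn{Y-\tilde Y}_t,\qquad\|\chi(Y)\|_{I_t}\lesssim\eps\,\rho(I_t)^{-4}.
\]
\end{lemma}

\begin{proof}
Put $Z^s=\pi_sY-\pi_s\tilde Y$ and $Z=\chi(Y)-\chi(\tilde Y)$. For $u<v$ in $I_t$,
\begin{align*}
R^Z_{u,v}&=\int_{u-1}^uR^{Z^s}_{u,v}\dd s+\int_u^v(Z^s-Z^{s-1})_v\dd s,\\
Z'_{u,v}&=\int_{u-1}^u(Z^s)'_{u,v}\dd s+\int_u^v(Z^s-Z^{s-1})'_v\dd s.
\end{align*}
Since $v-u\le(v-u)^{2\gamma}\le(v-u)^\gamma$, these identities and~\eqref{cut} give
\[
\|Z\|_{I_t}\lesssim\sup_{|s-t|\le1}\|Z^s\|_{I_t}\le\e^\eta\sup_{|s-t|\le1}\tn{Z^s}_s .
\]
The first claim follows from $\tn{Z^s}_s\le2\tn{Y-\tilde Y}_s$ and~\eqref{equiv}. For the second, take $\tilde Y=0$. Then $\tn{Z^s}_s\le\eps_s\le\eps\rho(I_t)^{-4}$, because $I_t\subset[s-1,s+2]$.
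\end{proof}

Apply Lemma~\ref{lem:N} to $\chi(Y)$ and $\chi(\tilde Y)$, with $b$ a constant multiple of $\eps\rho(I_s)^{-4}$. The powers of $\rho$ cancel, and with~\eqref{equiv} we obtain
\begin{equation}\label{small}
\|N_{s,\cdot}(\chi(Y))-N_{s,\cdot}(\chi(\tilde Y))\|_{I_s}\le K(\eps)\,\e^{\eta|s|}\,\tn{Y-\tilde Y}_0\qquad(s\in\R),
\end{equation}
where $K(\eps)$ does not depend on the noise and tends to $0$ as $\eps\to0$. The \emph{truncated equation} for $Y\in\cX$ is
\begin{equation}\label{trunc}
Y_t=S_{t-s}Y_s+N_{s,t}(\chi(Y))\quad\text{for all }s\le t,\qquad Y'=G(\chi(Y)).
\end{equation}
On any interval on which the pairs $\chi(Y)$ and $Y$ agree, a solution of~\eqref{trunc} solves~\eqref{rpde}.

\section{Random Dynamical Systems}\label{sec:rds}

Let $(\theta_t)_{t\in\R}$ be a measurable, measure-preserving flow on a probability space $(\Omega,\mathcal F,\mathbb P)$. A positive random variable $X$ is \emph{tempered from above} if $\ln^+X(\theta_t\omega)=o(|t|)$ as $|t|\to\infty$ for every $\omega$, and \emph{tempered from below} if $1/X$ is tempered from above. As in~\cite{KN23}, we assume:
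\begin{itemize}
\item[(\textbf W)] $\W$ is a random rough path with $\W_{s,t}(\theta_\tau\omega)=\W_{s+\tau,t+\tau}(\omega)$ for all $s\le t$, $\tau\in\R$ and $\omega\in\Omega$, and $\rho(I_0)$ is tempered from above.
\end{itemize}
Thus $\W$ is a rough path cocycle in the sense of~\cite{BRS}. The standard example is fractional Brownian motion with Hurst index in $(\gamma,1/2]$.

Under (\textbf F) and (\textbf G), each $x\in\cB_\alpha$ is the initial value of exactly one solution of~\eqref{rpde} on every interval $[0,T]$; see~\cite[Theorem~5.1]{GHN} and~\cite[Theorem~3.9]{HN}. These solutions $\varphi(t,\omega,x)$ form the random dynamical system generated by~\eqref{rpde}. We shall use only their uniqueness.

All objects of Section~\ref{sec:trunc} now depend on $\omega$, except for $K(\eps)$.

\begin{lemma}\label{lem:shift}
If $Y\in\cX(\omega)$ solves~\eqref{trunc} for $\omega$ and $\tau\in\R$, then $Y_{\tau+\cdot}$ belongs to $\cX(\theta_\tau\omega)$ and solves~\eqref{trunc} for $\theta_\tau\omega$.
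\end{lemma}

\begin{proof}
By (\textbf W), replacing $(\omega,Y)$ with $(\theta_\tau\omega,Y_{\tau+\cdot})$ turns $\eps_s$ into $\eps_{s+\tau}$ and $\tn{Y}_s$ into $\tn{Y}_{s+\tau}$. Hence it turns $\chi(Y)_t$ into $\chi(Y)_{t+\tau}$. Comparing Riemann sums, it turns $N_{s,t}(\chi(Y))$ into $N_{s+\tau,t+\tau}(\chi(Y))$.
\end{proof}

\section{Local Center Manifolds}\label{sec:cm}

From the spectral hypotheses of~\cite{KN23} we need the following.

\begin{assumptions}\label{ass:A}
There is a splitting $\cB_\alpha=\cB^\rc\oplus\cB^\rs_\alpha$ with bounded projections $P^\rc,P^\rs$ that commute with $S$. The space $\cB^\rc$ is finite-dimensional, and the eigenvalues of $A$ on it are purely imaginary. For some $\beta>0$ we have $|S_tP^\rs x|_\alpha\lesssim\e^{-\beta t}|x|_\alpha$ for all $t\ge0$.
\end{assumptions}

We take $\eta:=\beta/2$. On $\cB^\rc$ the semigroup extends to a group $S^\rc$ of at most polynomial growth, so $\|S^\rc_t\|\lesssim\e^{\eta|t|/2}$ for $t\in\R$. The formula $P^\rc=S^\rc_{-1}P^\rc S_1$ extends both projections boundedly to every $\cB_a$ with $a<\alpha$. They may therefore be moved under the integrals.

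\begin{definition}\label{def:cm}
Let $r^\rc$ be a random variable tempered from below. Let $h^\rc:\cB^\rc\times\Omega\to\cB_\alpha^\rs$ be measurable in $\omega$, Lipschitz in $\xi$ and differentiable at $\xi=0$, with $h^\rc(0,\omega)=0$ and $\D h^\rc(0,\omega)=0$. The sets
\[
\cM^\rc_{\rm loc}(\omega):=\{\xi+h^\rc(\xi,\omega):\xi\in\cB^\rc,\ |\xi|_\alpha\le r^\rc(\omega)\}
\]
form a \emph{local center manifold} if the following holds for all $\omega\in\Omega$, $x\in\cM^\rc_{\rm loc}(\omega)$ and $T>0$. Whenever $|P^\rc\varphi(t,\omega,x)|_\alpha\le r^\rc(\theta_t\omega)$ for all $t\in[0,T]$, one has $\varphi(t,\omega,x)\in\cM^\rc_{\rm loc}(\theta_t\omega)$ for all $t\in[0,T]$.
\end{definition}

We begin with the linear problem, for fixed $\omega$.

\begin{lemma}\label{lem:lin}
Let $(N_{s,t})_{s\le t}$ be any family in $\cB_\alpha$ satisfying~\eqref{chasles}, and let $Z$ be a path on $\R$. Suppose that for every $s$ the pair $(N_{s,\cdot},Z)$ lies in $\cD_\alpha(I_s)$ and has norm at most $m\e^{\eta|s|}$. Then for each $\xi\in\cB^\rc$ there is exactly one $Y\in\cX$ with
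\begin{equation}\label{lin}
P^\rc Y_0=\xi,\qquad Y'=Z,\qquad Y_t=S_{t-s}Y_s+N_{s,t}\quad\text{for all }s\le t.
\end{equation}
It satisfies $\tn{Y}_0\le C_0(|\xi|_\alpha+m)$ with a deterministic constant $C_0$, and
\begin{equation}\label{stable}
P^\rs Y_t=\lim_{s\to-\infty}P^\rs N_{s,t}=\sum_{k\ge0}S_kP^\rs N_{t-k-1,t-k}.
\end{equation}
\end{lemma}

\begin{proof}
For $Y\in\cX$ we have $S_{t-s}P^\rs Y_s\to0$ as $s\to-\infty$, since $\eta<\beta$. So~\eqref{lin} forces~\eqref{stable}. It also forces
\[
P^\rc Y_t=S^\rc_t\xi+P^\rc N_{0,t}\quad(t\ge0),\qquad P^\rc Y_t=S^\rc_t(\xi-P^\rc N_{t,0})\quad(t\le0).
\]
This proves uniqueness. Conversely, define $Y$ by these formulas. Splitting $N$ by~\eqref{chasles} into pieces of length at most one shows that the limit in~\eqref{stable} exists and that
\[
|Y_t|_\alpha\lesssim\e^{\eta|t|/2}|\xi|_\alpha+m\sum_{0\le k\le|t|}\e^{\eta(|t|-k)/2}\e^{\eta k}+m\sum_{k\ge0}\e^{-\beta k}\e^{\eta(|t|+k)}\lesssim\e^{\eta|t|}(|\xi|_\alpha+m).
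\]
The last identity in~\eqref{lin} follows from~\eqref{chasles}. It says that $Y=S_{\cdot-s}Y_s+N_{s,\cdot}$ on $I_s$. Lemma~\ref{lem:mild}, applied to the first summand, now gives $\|Y\|_{I_s}\lesssim|Y_s|_\alpha+m\e^{\eta|s|}$, which is the required bound.
\end{proof}

From now on $\eps$ is fixed so that $C_0K(\eps)\le1/2$. This choice is deterministic, and it takes the place of the gap condition on the cut-off constant in~\cite{KN23}.

\begin{theorem}\label{thm:fp}
For all $\xi\in\cB^\rc$ and $\omega\in\Omega$, equation~\eqref{trunc} has exactly one solution $\Gamma=\Gamma(\xi,\omega)\in\cX(\omega)$ with $P^\rc\Gamma_0=\xi$. Each $\Gamma_t(\xi,\cdot)$ is measurable, $\Gamma(0,\omega)=0$, and
\begin{equation}\label{lip}
\tn{\Gamma(\xi,\omega)-\Gamma(\tilde\xi,\omega)}_0\le2C_0|\xi-\tilde\xi|_\alpha .
\end{equation}
\end{theorem}

\begin{proof}
For $Y\in\cX$ let $J(Y,\xi)$ be the solution of~\eqref{lin} with $N=N(\chi(Y))$ and $Z=G(\chi(Y))$. It exists by~\eqref{small} with $\tilde Y=0$. Since~\eqref{lin} is linear, Lemma~\ref{lem:lin} and~\eqref{small} give
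\[
\tn{J(Y,\xi)-J(\tilde Y,\tilde\xi)}_0\le C_0|\xi-\tilde\xi|_\alpha+\tfrac12\tn{Y-\tilde Y}_0 .
\]
Banach's theorem yields existence, uniqueness and~\eqref{lip}, and $J(0,0)=0$ gives $\Gamma(0,\omega)=0$.

For measurability, suppose that $Y(\omega)\in\cX(\omega)$ and that all $Y_t$, $Y'_t$ are random variables. By continuity, the suprema defining $\eps_s$ and $\tn{Y}_s$ can be restricted to rational times. Both are therefore measurable in $(s,\omega)$, and $\chi(Y)_t$, $\chi(Y)'_t$ are random variables. As a limit of Riemann sums, $N_{s,t}(\chi(Y))$ is measurable in some $\cB_a$ with $a<\alpha$. It is then measurable in $\cB_\alpha$, since $x=\lim_nS_{1/n}x$ there. Thus all $J(Y,\xi)_t$, $J(Y,\xi)'_t$ are random variables. This applies to the iterates of $J(\cdot,\xi)$ starting from $0$, which converge to $\Gamma$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
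Let {\rm(\textbf F)}, {\rm(\textbf G)}, {\rm(\textbf W)} and Assumptions~\ref{ass:A} hold. Then
\[
h^\rc(\xi,\omega):=P^\rs\Gamma_0(\xi,\omega),\qquad r^\rc(\omega):=\frac{\eps\,\e^{-2\eta}}{2C_0\,\rho([-3,3],\omega)^4}
\]
define a local center manifold for~\eqref{rpde}. With $U:=\chi(\Gamma(\xi,\omega))$,
\begin{equation}\label{formula}
h^\rc(\xi,\omega)=\int_{-\infty}^0S_{-r}P^\rs F(U_r)\dd r+\int_{-\infty}^0S_{-r}P^\rs G(U_r)\dd\W_r ,
\end{equation}
where both improper integrals converge in $\cB_\alpha$. Moreover, invariance holds in both time directions:
\begin{itemize}
\item[\rm(a)] For all $\xi\in\cB^\rc$ and $t\in\R$, the point $\Gamma_t(\xi,\omega)$ lies on the graph of $h^\rc(\cdot,\theta_t\omega)$.
\item[\rm(b)] Given $\omega$ and $T>0$, for all sufficiently small $\xi$ the paths $U$ and $\Gamma(\xi,\omega)$ agree on $[-T,T]$, solve~\eqref{rpde} there, and satisfy $U_t\in\cM^\rc_{\rm loc}(\theta_t\omega)$ for $|t|\le T$.
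\end{itemize}
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma(\xi,\omega)$.

\emph{The graph.} By Theorem~\ref{thm:fp}, $h^\rc$ is measurable in $\omega$, Lipschitz in $\xi$, and zero at $\xi=0$. Formula~\eqref{formula} is~\eqref{stable} at $t=0$. The drift integral converges absolutely because $U$ is bounded in $\cB_\alpha$, so the rough integral converges as well.

\emph{Tangency.} By~\eqref{stable},
\[
\frac{|h^\rc(\xi,\omega)|_\alpha}{|\xi|_\alpha}\lesssim\sum_{k\ge0}\e^{-\beta k}\,\frac{|N_{-k-1,-k}(U)|_\alpha}{|\xi|_\alpha}.
\]
By~\eqref{small} and~\eqref{lip}, the $k$-th term is $\lesssim\e^{-(\beta-\eta)k}$. Lemma~\ref{lem:cut} gives $\|U\|_{I_{-k-1}}\lesssim\e^{\eta k}|\xi|_\alpha$, so by Lemma~\ref{lem:N} with $V=0$ each term tends to $0$ as $\xi\to0$. Dominated convergence yields $\D h^\rc(0,\omega)=0$.

\emph{The radius.} Chen's relation gives $\rho([-3,3],\omega)\lesssim\sum_{k=-3}^{2}\rho(I_0,\theta_k\omega)^2$, so $r^\rc$ is tempered from below. If $|\xi|_\alpha\le r^\rc(\omega)$ and $s\in[-2,1]$, then~\eqref{equiv} and~\eqref{lip} give $\tn{\Gamma}_s\le2C_0\e^{2\eta}|\xi|_\alpha\le\eps_s$. Hence $\pi_s\Gamma=\Gamma$ for these $s$, and $U=\Gamma$ on $[-1,1]$.

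\emph{Invariance.} Lemma~\ref{lem:shift} and the uniqueness in Theorem~\ref{thm:fp} give
\[
\Gamma_{t+\cdot}=\Gamma(P^\rc\Gamma_t,\theta_t\omega)\qquad\text{for every }t\in\R.
\]
Evaluating at time zero, we get $P^\rs\Gamma_t=h^\rc(P^\rc\Gamma_t,\theta_t\omega)$, which is (a). Applying the previous step at $\theta_t\omega$, we also get
\begin{equation}\label{inactive}
|P^\rc\Gamma_t|_\alpha\le r^\rc(\theta_t\omega)\quad\Longrightarrow\quad\Gamma_t\in\cM^\rc_{\rm loc}(\theta_t\omega)\ \text{ and }\ U=\Gamma\text{ on }[t-1,t+1].
\end{equation}
For $|t|\le T$ we have $|P^\rc\Gamma_t|_\alpha\lesssim\e^{\eta T}|\xi|_\alpha$ and $r^\rc(\theta_t\omega)\gtrsim\eps\rho([-T-3,T+3],\omega)^{-4}$. So~\eqref{inactive} proves (b).

Finally, let $x=\xi+h^\rc(\xi,\omega)=\Gamma_0$ and $T$ be as in Definition~\ref{def:cm}. Suppose that $\Gamma=\varphi(\cdot,\omega,x)$ on $[0,n]$ for an integer $n\le T$, as is the case for $n=0$. Then~\eqref{inactive} applies at every $t\in[0,n]$. Hence $\Gamma$ solves~\eqref{rpde} on $[0,n+1]$, and it equals $\varphi(\cdot,\omega,x)$ there by uniqueness. By induction and~\eqref{inactive}, $\varphi(t,\omega,x)=\Gamma_t\in\cM^\rc_{\rm loc}(\theta_t\omega)$ for all $t\in[0,T]$.
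\end{proof}

\section{Examples}\label{sec:ex}

The first example has noise of quadratic order at the steady state. The other two explain the form of (\textbf F) and of~\eqref{formula}.

\begin{example}[A reaction-diffusion equation]
On the circle $\mathbb T$, let $\cB_a=H^{2a}(\mathbb T)$, $\alpha=\delta=1/2$ and $\sigma=0$. For nonzero $g_1,g_2\in C^\infty(\mathbb T)$ consider
\[
\mathrm{d}u=(\partial_x^2u+\sin u-u)\dd t+\big(1-\cos\langle u,g_1\rangle\big)g_2\dd\W_t .
\]
The drift is Lipschitz from $H^1$ to $L^2$, and $\ell(b)\lesssim b^2$ because $H^1\subset L^\infty$. The diffusion coefficient and all its derivatives are bounded on every $\cB_a$. Theorem~\ref{thm:main} gives a one-dimensional center manifold tangent to the constants, although $\D^2G(0)\neq0$.
\end{example}

\begin{example}[The meaning of $\D F(0)=0$]\label{ex:F}
Choose $g\in C_c^\infty(\R)$ with $g(v)=v$ for $|v|\le1$, and consider the planar system without noise
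\[
\dot x=0,\qquad\dot y=-y+f(x,y),\qquad f(x,y)=g(x)^2\sin\big(1/x+2g(y/x^2)\big),\quad f(0,y)=0 .
\]
The partial derivatives of $f$ are bounded and $|f|\lesssim x^2$. So $f$ is Lipschitz and has derivative zero at the origin. A locally invariant graph $y=h(x)$ consists of equilibria, so $v=h(x)/x^2$ solves $v=\sin(1/x+2v)$ for small $x>0$. If $h$ were continuous, then $p(z)=z+2z^2h(1/z)$ would be a continuous solution of $p-2\sin p=z$ for all large $z$. The range of $p$ would contain a half-line on which $q\mapsto q-2\sin q$ is injective, which is impossible. Hence this system has no center manifold.
\end{example}

\begin{example}[The cut-off in the integral formula]
As in~\cite{KN23}, where the coefficients are replaced by their truncations before the manifold is constructed, formula~\eqref{formula} involves the truncated path. This cannot be avoided. Let $g(x)=x^3/(1+x^2)$ and consider $\dot x=-2g(x)$, $\dot y=-y+g(x)$, which satisfies our assumptions with $G=0$. If $x_0\ne0$, then $|x_r|$ grows faster than $\e^{|r|}$ as $r\to-\infty$. The untruncated integral $\int_{-\infty}^0\e^rg(x_r)\dd r$ therefore diverges.
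\end{example}

\end{document}
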